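# Dynamic scaling of wealth condensation in the yard-sale model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how wealth condenses in the yard-sale model, where two agents bet a fraction of the poorer one's wealth on a fair coin. For the classical uniform stake, for small fixed stakes and in the Fokker–Planck limit, every mean-field solution with finite mean approaches a self-similar profile. The Gini coefficient is then $1-(\Gamma+o(1))/t$, with $\Gamma$ independent of the initial condition. For an arbitrary stake law the same holds on a dense set of initial conditions. In the Fokker–Planck case the profile is explicit. For the classical and small stakes we also prove a law of large numbers for $N$ agents in the whole window $1\ll t\ll N$.

## 1 Introduction

Random exchanges between pairs of agents are a standard way of modelling how a conserved quantity becomes concentrated. One of the best known examples is the yard-sale model of Chakraborti [7] and Hayes [12]. Two agents with wealths $x$ and $y$ toss a fair coin, and the loser pays a fraction $\beta$ of the smaller wealth:
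$$\{x\}+\{y\}\longrightarrow\{x\pm\beta(x\wedge y)\}+\{y\mp\beta(x\wedge y)\}.\tag{1}$$
The stake $\beta$ is drawn from a law $\nu$ on $(0,1)$, which is uniform in the classical version. In a large population the distribution $f_t$ of wealth obeys the mean-field equation
$$\frac{d}{dt}\langle f_t,\phi\rangle=\iint\mathcal A\phi(x,y)\,f_t(dx)f_t(dy),\tag{2}$$
where, with $\sigma^2=\int\beta^2\nu(d\beta)$,
$$\mathcal A\phi(x,y)=\frac1{2\sigma^2}\int\big[\phi(x+\beta(x\wedge y))+\phi(x-\beta(x\wedge y))-2\phi(x)\big]\,\nu(d\beta).\tag{3}$$
For vanishing stakes this becomes Boghosian's Fokker–Planck equation [3],
$$\partial_tf=\tfrac12\partial_x^2(D_ff),\qquad D_f(x)=\int(x\wedge y)^2f(dy).\tag{4}$$

Although each bet is fair, wealth condenses. In a finite population one agent asymptotically owns everything [5, 8], and in the mean-field equations the Gini coefficient increases [4, 6]. Much less is known about how this happens. Heuristic and numerical studies point to a density of the form $1/(xt)$ on a widening range of wealths [3, 16], as predicted earlier for a greedy exchange rule [13]. Cohen and Boghosian [9] bound the speed of condensation from above for a variant of (4). To our knowledge, neither the rate of condensation nor a scaling limit has been proved for (2) or (4). For exchange-driven growth [1] with product kernels, Eichenberg and Schlichting [11] obtain self-similarity through a time change that makes the equation linear. The kernel in (1) does not factorize, so that reduction is unavailable.

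In this work we prove dynamic scaling for the yard-sale model. At time $t$ the wealth is held by a fraction of order $1/t$ of the agents, and its rescaled distribution converges to a profile that depends only on $\nu$ (Theorems 1–3). We also derive the $1/(xt)$ law in integrated form, with its constant (Proposition 6).

Our starting point is an idea of Koutsimpela [15] for particle systems with symmetric superlinear rates. Symmetry turns the generator into a second difference, and the remaining powers can then be controlled by the conserved mass, through the size-biased measure. We apply this to concave as well as convex moments. The resulting bounds are scale invariant, so the scheme of [15] (moments, tightness, identification) can be run on diverging time scales. The limit points then start from infinitely many infinitely poor agents, and the main new task is to prove their uniqueness. We show that the equation creates nonincreasing densities and contracts an $L^1$ distance between them. The rescaling strategy is modelled on the porous medium equation [17], and the link between order preservation and $L^1$ contraction is that of Crandall and Tartar [10].

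Some combinations of stake law and initial condition are not covered, for instance a large fixed stake with equal initial wealths. For these we obtain the order of the condensation rate (Corollary 1), but convergence to the profile remains open.

## 2 Notation and a scaling limit

### 2.1 Mathematical setting

There are $N\ge2$ agents with wealths $\eta_i\ge0$ and $\sum_i\eta_i=N$. The generator is
$$\mathcal Lg(\eta)=\frac1{2\sigma^2N}\sum_{i\ne j}\int\big(g(\eta^{i\to j})-g(\eta)\big)\,\nu(d\beta),\tag{5}$$
where $\eta^{i\to j}$ results from $i$ paying $\beta(\eta_i\wedge\eta_j)$ to $j$. The empirical measure $\mu^N=N^{-1}\sum_i\delta_{\eta_i}$ satisfies
$$\mathcal L\langle\mu^N,\phi\rangle=\frac1{N^2}\sum_{i\ne j}\mathcal A\phi(\eta_i,\eta_j).\tag{6}$$

For a measure $f$ on $(0,\infty)$ we write $m_\alpha(f)=\langle f,x^\alpha\rangle$ for its moments and $F(x)=f((x,\infty))$ for its tail. Let $\mathcal M$ be the set of such measures with $m_1(f)=1$. Their total mass may be infinite. Convergence in $\mathcal M$ means weak convergence on $(0,\infty)$ of the size-biased probability measures $xf(dx)$. By Scheffé's lemma it implies convergence of the tails in $L^1$. Agents without wealth never move, so we always discard atoms at $0$.

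We call $f$ *monotone* if it has a nonincreasing density, that is, if $F$ is convex. We use the right-continuous version of this density and also denote it by $f$.

Let $\mathcal T$ consist of all $\phi\in C^2[0,\infty)$ with $\phi(0)=0$ and bounded $\phi',\phi''$. Since (3) is a second difference,
$$|\mathcal A\phi(x,y)|\le\tfrac12\|\phi''\|_\infty\,xy.\tag{7}$$
Hence the right-hand side of (2) is bounded and continuous on $\mathcal M$. A *solution* is a continuous path in $\mathcal M$ that satisfies the time-integrated form of (2) for all $\phi\in\mathcal T$. For initial data of finite mass, existence and uniqueness are included in Section 3.3.

The Gini coefficient of a wealth distribution with mean one is $1-\Gamma(f)$, where
$$\Gamma(f)=\iint(x\wedge y)\,f(dx)f(dy)=\int_0^\infty F(x)^2dx.\tag{8}$$
Finally, let $S_\lambda f$ be the measure with tail $\lambda F(\lambda x)$. Then $m_\alpha(S_\lambda f)=\lambda^{1-\alpha}m_\alpha(f)$ and $\Gamma(S_\lambda f)=\lambda\Gamma(f)$. If $(f_t)$ is a solution, so is its *rescaling* $(S_\lambda f_{\lambda t})$.

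### 2.2 Convergence to a self-similar profile

We use the following conditions, each for some $c_0\in(0,1)$:

* **(A)** $\nu(d\beta)\ge c_0\,d\beta$ on $(1-c_0,1)$.
* **(B)** $f_0(dx)\ge c_0\,dx$ on $(0,c_0)$.

The uniform stake satisfies (A). The wealth distributions satisfying (B) are dense in total variation.

**Theorem 1.** *For every stake law $\nu$ there is a monotone $\Phi\in\mathcal M$, with tail $\Psi$, such that $t^{-2}\Phi(x/t)\,dx$ is a solution for $t>0$ and the following holds. If $(f_t)_{t\ge0}$ is a solution, $f_0$ has finite mass, and either (A) or (B) is satisfied, then*
$$S_tf_t\to\Phi\ \text{ in }\mathcal M\qquad\text{and}\qquad t\,\Gamma(f_t)\to\Gamma(\Phi)\in(0,\infty)\qquad\text{as }t\to\infty.\tag{9}$$

**Theorem 2.** *Consider the process with generator (5), assume (A), and let*
$$t_N/N\to0,\qquad \mathbb E[m_2(\mu_0^N)]/t_N\to0.\tag{10}$$
*Then $S_{t_N}\mu^N_{t_N}\to\Phi$ in $\mathcal M$ and $t_N\Gamma(\mu^N_{t_N})\to\Gamma(\Phi)$, both in probability.*

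For equal initial wealths, (10) means $1\ll t_N\ll N$. Corollary 1 shows that a single agent takes over at times of order $N$.

## 3 Proof of the main results

### 3.1 Moment bounds

Put $\phi_R(x)=x^2/(x+R)$ and let $0<\alpha\le1/3$.

**Proposition 1.** *Every solution satisfies, for $s<t$,*
$$\langle f_t,\phi_R\rangle\le\langle f_s,\phi_R\rangle+\frac{t-s}R,\qquad m_2(f_t)\le m_2(f_s)+t-s.\tag{11}$$
*If $m_\alpha(f_s)<\infty$, then also*
$$m_\alpha(f_t)\le\min\Big\{m_\alpha(f_s),\Big(\frac9{\alpha(t-s)}\Big)^{1-\alpha}\Big\}.\tag{12}$$
*In the particle system, $m_2(\mu_t^N)$ is a submartingale, $m_\alpha(\mu^N_t)$ is a supermartingale, and*
$$\mathbb E\,m_2(\mu_t^N)\le\mathbb E\,m_2(\mu_0^N)+t,\qquad\mathbb E\,m_\alpha(\mu_t^N)\le\Big(\frac9{\alpha t}+\frac9{4N}\Big)^{1-\alpha}.\tag{13}$$

*Proof.* The bounds (11) follow from (7), because $0\le\phi_R''\le2/R$ and $R\phi_R\uparrow x^2$. The statements on $m_2(\mu^N_t)$ follow from (6) and $\mathcal A[x^2]=(x\wedge y)^2\le xy$.

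All even coefficients of positive order in the binomial series of $(1+r)^\alpha$ are negative. Therefore
$$\mathcal A[x^\alpha]\le-\tfrac{\alpha(1-\alpha)}2\,x^{\alpha-2}(x\wedge y)^2\le-\tfrac{\alpha(1-\alpha)}2\,x^\alpha\,\mathbf 1_{y\ge x}.$$
Test (2) with $(x+\varepsilon)^\alpha-\varepsilon^\alpha$ and let $\varepsilon\downarrow0$. Monotone convergence gives, in integrated form,
$$\frac d{dt}m_\alpha\le-\frac{\alpha(1-\alpha)}4\,\Gamma_\alpha,\qquad\Gamma_\alpha:=\iint(x\wedge y)^\alpha f(dx)f(dy)=\int\alpha x^{\alpha-1}F^2dx.$$
Cauchy–Schwarz on $(0,L)$ and conservation of wealth on $(L,\infty)$ yield $m_\alpha\le L^{\alpha/2}\Gamma_\alpha^{1/2}+\alpha L^{\alpha-1}$. With $L=m_\alpha^{-1/(1-\alpha)}$ we get
$$\Gamma_\alpha\ge\tfrac49\,m_\alpha^{1+1/(1-\alpha)}.\tag{14}$$
So $m_\alpha^{-1/(1-\alpha)}$ is nondecreasing with derivative at least $\alpha/9$ almost everywhere, which proves (12).

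In the particle system the diagonal is missing from (6), so $\Gamma_\alpha$ is replaced by $\Gamma_\alpha-m_\alpha/N\ge0$. By (14) and Jensen's inequality, $Y=(\mathbb E\,m_\alpha)^{-1/(1-\alpha)}$ satisfies $Y'\ge\alpha/9-\alpha Y/(4N)$. Integrating and using $1-e^{-r}\ge r/(1+r)$ gives (13). ∎

We also need two bounds on $\Gamma$. For $f\in\mathcal M$ and any nonzero measure $r$ with finite first and second moments,
$$\Gamma(f)\le4\,m_{1/3}(f)^{3/2},\qquad\Gamma(r)\ge\frac{m_1(r)^3}{2m_2(r)}.\tag{15}$$
The first follows from $F(x)\le\min\{m_{1/3}\,x^{-1/3},x^{-1}\}$. This domination also shows that $\Gamma$ is continuous on subsets of $\mathcal M$ where $m_{1/3}$ is bounded. The second follows from $m_1\le(L\Gamma)^{1/2}+m_2/(4L)$ with $L=m_2/(2m_1)$.

**Corollary 1.** *Let $\nu$ be arbitrary. If $f_0$ has finite mass, then*
$$\frac1{2(m_2(f_0)+t)}\le\Gamma(f_t)\le\frac{108}t.$$
*For $\varepsilon\in(0,1)$, the time $T=\inf\{t:\max_i\eta_i(t)\ge(1-\varepsilon)N\}$ satisfies, with an absolute constant $C$,*
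$$\mathbb P(T\le t)\le\frac{\mathbb E\,m_2(\mu^N_0)+t}{(1-\varepsilon)^2N},\qquad\mathbb E\,T\le C\varepsilon^{-1/3}N.$$

*Proof.* The first claim follows from (11), (12) and (15), and the second from Doob's inequality for $m_2$. Before time $T$, the pairs containing the richest agent give $m_{1/3}$ a drift of at most $-(\varepsilon N)^{1/3}/(9N^2)$, by subadditivity of $x^{1/3}$. Since $\mathbb E\,m_{1/3}(\mu^N_N)\le CN^{-2/3}$, optional stopping from time $N$ gives the last claim. ∎

### 3.2 Tightness

An *entrance solution* is a solution on $(0,\infty)$ with
$$m_2(f_t)\le t,\qquad m_\alpha(f_t)\le\Big(\frac9{\alpha t}\Big)^{1-\alpha}\qquad\text{for all }t>0,\ 0<\alpha\le\tfrac13.\tag{16}$$
Let $\mathcal E$ be the set of entrance solutions, with locally uniform convergence in time. It is invariant under rescaling.

**Proposition 2.**

1. *The set $\mathcal E$ is compact.*
2. *If $f_0$ has finite mass, the rescalings $(S_\lambda f_{\lambda t})_{t>0}$, $\lambda\ge1$, are relatively compact. Their limit points as $\lambda\to\infty$ lie in $\mathcal E$.*
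3. *Under (10), the processes $f^N_t=S_{t_N}\mu^N_{t_Nt}$ are tight in $D((0,\infty),\mathcal M)$. Every limit law is concentrated on $\mathcal E$.*

*Proof.* We have $\int_{x<\varepsilon}x\,df\le\varepsilon^{2/3}m_{1/3}(f)$ and $\int_{x>R}x\,df\le2\langle f,\phi_R\rangle$. By (11),
$$\langle S_\lambda f_{\lambda t},\phi_R\rangle\le\langle f_0,\phi_{\lambda R}\rangle+t/R,$$
and the first term on the right vanishes as $\lambda R\to\infty$. Together with (12) and (16), this confines the paths in 1 and 2 to a compact subset of $\mathcal M$ on each compact time interval. By (7), $\langle f_t,\phi\rangle$ is uniformly Lipschitz in time for each $\phi\in\mathcal T$. The Arzelà–Ascoli theorem gives relative compactness. Equation (2) passes to the limit by continuity, and (16) follows from lower semicontinuity and $R\phi_R\uparrow x^2$.

For 3 we use Jakubowski's criterion [14]: compact containment, together with tightness of $\langle f^N,\phi\rangle$ for a separating family of $\phi$ closed under addition, implies tightness. Compact containment follows from (13) and the maximal inequalities for sub- and supermartingales.

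Let $\phi\in\mathcal T$. By (6) and (7), the drift of $\langle f_t^N,\phi\rangle$ is bounded. It differs from the right-hand side of (2) by at most $\frac12\|\phi''\|_\infty(t_N/N)\,m_2(f^N_t)$. A transaction changes $\langle f^N,\phi\rangle$ by at most $2\|\phi'\|_\infty\beta(\eta_i\wedge\eta_j)/N$. Since $(\eta_i\wedge\eta_j)^2\le\eta_i\eta_j$, the martingale part has predictable quadratic variation at most $2\|\phi'\|_\infty^2\,t\,t_N/N\to0$.

So the processes are tight, and every limit is almost surely a solution. By (13) and Fatou's lemma, such a limit has $\mathbb E\,m_2(f_s)\le s$ and $m_\alpha(f_s)<\infty$ almost surely. Applying (11) and (12) pathwise and letting $s\to0$ along a suitable sequence gives (16). ∎

### 3.3 Characterization of the limit

For given $\beta\in(0,1)$ and $a>0$ we write
$$a_-=\frac a{1+\beta},\qquad a_+=\frac a{1-\beta},\qquad I_a=(a_-,a_+),\qquad\ell(x)=\frac{|x-a|}\beta.$$
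Then $\ell(a_\pm)=a_\pm$, and $\ell(x)<x<a+\beta x$ for $x\in I_a$.

**Proposition 3.** *Let $f,g$ be solutions on $[s,T]$ with $m_{1/3}(f_s+g_s)<\infty$ and tails $F,G$. Put $z=F-G$ and $P=(F+G)/2$. Then*
$$\|z_T\|_1\le\|z_s\|_1+\sigma^{-2}\int_s^T\!\!\int|z_t|P_t\,dx\,dt.\tag{17}$$
*If all $f_t$ and $g_t$ are monotone, then $\|z_T\|_1\le\|z_s\|_1$, with strict inequality unless $z_T=0$.*

*Proof.* The increasing maps $x\mapsto x\pm\beta(x\wedge y)$ have inverses $a\mapsto a\mp\beta(y\wedge a_\mp)$. Set
$$H_\zeta(a,y)=\zeta(a-\beta(y\wedge a_-))+\zeta(a+\beta(y\wedge a_+))-2\zeta(a).$$
For $\zeta\in L^1$ with $|\zeta'|\le f+g$ as measures,
$$\int H_\zeta(a,y)\,da=0,\qquad\int|H_\zeta(a,y)|\,da\le2\int(x\wedge y)(f+g)(dx).\tag{18}$$
The identity holds because the slopes of the two maps add up to $2$. The bound holds because each map moves $x$ by at most $x\wedge y$. It justifies the uses of Fubini's theorem below, since $\Gamma(f_t+g_t)$ is bounded by (12) and (15).

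Testing (2) with primitives of functions in $C_c^1(0,\infty)$ gives $\partial_tF=(2\sigma^2)^{-1}\iint H_F(\cdot,y)f(dy)\nu(d\beta)$ in $L^1$. With $p=(f+g)/2$, bilinearity yields
$$\partial_tz(a)=\frac1{2\sigma^2}\int\Big[\int H_z(a,y)\,p(dy)+\int H_P(a,y)\,(f-g)(dy)\Big]\nu(d\beta).\tag{19}$$
Multiply by $\operatorname{sgn}z(a)$, with $\operatorname{sgn}0=0$, and integrate in $a$. The first term contributes at most $0$, by (18) and $\operatorname{sgn}z(a)H_z\le H_{|z|}$. For $|\psi|\le1$, the function $y\mapsto\int\psi(a)H_P(a,y)\,da$ vanishes at $0$ and has derivative bounded by $2P(y)$. An integration by parts in $y$ now gives (17).

Suppose next that $p$ is monotone. The bracket in (19) equals $\Lambda z(a)$, where
$$\Lambda\zeta(a)=\int H_\zeta(a,y)\,p(y)\,dy+\beta\int\zeta(y)\big[p(a-\beta y)\mathbf 1_{y<a_-}-p(a+\beta y)\mathbf 1_{y<a_+}\big]dy.$$
The last bracket has $a$-integral $P(y)-P(y)=0$, so $\int\Lambda|z|\,da=0$. The same bracket is nonnegative for $y<a_-$. Hence, if $\zeta\ge0$ and $\zeta(a)=0$, the substitution $x=a\pm\beta y$ in the first term gives
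$$\Lambda\zeta(a)\ge\int_{I_a}\Big[\frac{p(\ell(x))}\beta-\beta p(a+\beta x)\Big]\zeta(x)\,dx\ge\Big(\frac1\beta-\beta\Big)\int_{I_a}p\,\zeta\,dx.$$
We apply this to $\zeta=|z|-\operatorname{sgn}z(a)\,z$ and integrate in $a$:
$$\frac d{dt}\|z\|_1\le-\frac1{2\sigma^2}\int\Big(\frac1\beta-\beta\Big)\int_0^\infty\!\!\int_{I_a}p(x)\big(|z(x)|-\operatorname{sgn}z(a)\,z(x)\big)\,dx\,da\,\nu(d\beta)\le0.$$

Suppose the middle expression vanishes at some time, and choose $b>0$ with $\nu([b,1))>0$. If $z(x)>0$, then $z$ and $p$ are positive near $x$. This forces $z(a)>0$ for almost every $a\in((1-b)x,(1+b)x)$. By iteration $z>0$ almost everywhere, contradicting $\int z=0$. Thus $z\le0$, and so $z=0$ at that time. This proves the strict inequality. ∎

**Corollary 2.** *At most one entrance solution is monotone at all times.*

*Proof.* Such solutions form a compact set, invariant under rescaling. If it is nonempty, choose two of them that maximize $\|z_1\|_1$. Rescaling shows $\|z_{1/2}\|_1\le\|z_1\|_1$, so $z_1=0$ by Proposition 3. Thus all of them agree at time $1$, and by rescaling at every time. ∎

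It remains to show that the limit points are monotone. To do so we split off a monotone part of a solution, in such a way that this part only gains wealth. Write
$$k_a(x,y)=\mathcal A[(\cdot-a)_+](x,y)=\frac1{2\sigma^2}\int\big(\beta(x\wedge y)-|x-a|\big)_+\nu(d\beta).$$

**Proposition 4.** *Let $f_s=g_s+r_s\in\mathcal M$ have finite mass, with $g_s$ monotone and $r_s\ge0$. Let $c=c_0$ if (A) is assumed, and $c=0$ otherwise. There is a unique solution $(f_t)_{t\ge s}$. It splits as $f_t=g_t+r_t$, with $g_t$ monotone, $r_t\ge0$ and*
$$\frac d{dt}m_1(r_t)\le-\int y^2g_t(y)\,r_t(dy)-\frac{c^3}{8\sigma^2}\Gamma(r_t),\tag{20}$$
$$\frac d{dt}\langle g_t,(x-a)_+\rangle\ge\iint k_a(x,y)\,g_t(x)g_t(y)\,dx\,dy.\tag{21}$$

*Proof.* Let $n$ be the mass of $f_s$. Letting $\alpha\to0$ in (12) shows that $F_t\le n$ for any solution, so (17) gives uniqueness.

Let $Q_\beta(f,h)$ be the image of $f\otimes h$ under $(x,y)\mapsto x\pm\beta(x\wedge y)$, averaged over the sign, and let $Q=\int Q_\beta\,\nu(d\beta)$. Equation (2) reads $\sigma^2\partial_tf=Q(f,f)-nf$. We make three observations, for monotone $g,h$ of finite mass.

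*(i) The measure $Q_\beta(g,h)+Q_\beta(h,g)$ is monotone.* By approximation in $L^1$ we may take $g,h\in C^1[0,\infty)$. If $\bar h$ denotes the tail of $h$, then $2Q_\beta(g,h)$ has density
$$\frac{(g\bar h)(a_-)}{1+\beta}+\frac{(g\bar h)(a_+)}{1-\beta}+\int_0^{a_-}h(y)g(a-\beta y)\,dy+\int_0^{a_+}h(y)g(a+\beta y)\,dy.$$
Its derivative in $a$ is at most
$$\frac{\beta\,(gh)(a_-)}{(1+\beta)^2}-\frac{\beta\,(gh)(a_+)}{(1-\beta)^2}+\frac1\beta\int_{I_a}h(\ell(x))g'(x)\,dx.$$
We use $h(\ell(x))g'(x)\le h(x)g'(x)$ and symmetrize. The density of $Q_\beta(g,h)+Q_\beta(h,g)$ then has derivative at most
$$\Big(\frac\beta{(1+\beta)^2}-\frac1{2\beta}\Big)\big((gh)(a_-)-(gh)(a_+)\big)\le0.$$

*(ii) Let $J_\beta(g,\delta_y)$ have density $\frac\beta2g(y)\mathbf 1_{|a-y|<\beta y}$. Then $Q_\beta(g,\delta_y)+J_\beta(g,\delta_y)$ is monotone.* The density of $Q_\beta(g,\delta_y)$ is the average of two functions, one for each sign. They equal $g(a/(1\pm\beta))/(1\pm\beta)$ for $a<(1\pm\beta)y$, and $g(a\mp\beta y)$ beyond that point. So this density is nonincreasing except for a possible upward jump of at most $\frac\beta2g(y)$ at $(1+\beta)y$. It also has a downward jump of at least $\frac\beta2g(y)$ at $(1-\beta)y$. Adding $J_\beta$ therefore makes it nonincreasing.

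*(iii) The correction can be taken from the opponent.* Extend $J=\int J_\beta\,\nu(d\beta)$ linearly in its second argument. For finite measures $r,f$ define the monotone density
$$J'(r,f)(a)=\int\frac c{2x}\,\mathbf 1_{a<cx}\,f([x,\infty))\,r(dx).$$
If $g\le f$, then $J(g,r)+J'(r,f)\le Q(r,f)$. Indeed, the part of $Q_\beta(\delta_y,g)$ that comes from poorer opponents has density $\frac1{2\beta}g(|a-y|/\beta)\mathbf 1_{|a-y|<\beta y}$, which dominates $J_\beta(g,\delta_y)$. By (A), $J'$ is dominated by the part that comes from losses against opponents who are at least as rich.

For pairs $X=(g,r)$ and $\tilde X=(\tilde g,\tilde r)$, with $\tilde f=\tilde g+\tilde r$, define the bilinear product
$$X\circ\tilde X=\big(Q(g,\tilde f)+J(g,\tilde r)+J'(r,\tilde f),\ \ Q(r,\tilde f)-J(\tilde g,r)-J'(r,\tilde f)\big).$$
By (i)–(iii), $X\circ\tilde X+\tilde X\circ X$ has a monotone first component and a nonnegative second component. The two add up to $Q(f,\tilde f)+Q(\tilde f,f)$, where $f=g+r$.

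Now form Wild's sum [18]. With $\vartheta=n(t-s)/\sigma^2$ and $X^{(1)}=(g_s,r_s)$, put
$$X^{(k)}=\frac1{n(k-1)}\sum_{j=1}^{k-1}X^{(j)}\circ X^{(k-j)},\qquad X_t=(g_t,r_t)=\sum_{k\ge1}e^{-\vartheta}(1-e^{-\vartheta})^{k-1}X^{(k)}.$$
Each $X^{(k)}$ has total mass $n$ and total first moment $1$, so we may differentiate termwise. This gives $\sigma^2\partial_tX=X\circ X-nX$, and $g_t+r_t$ solves (2).

Testing the second component with $x$ gives
$$\frac d{dt}m_1(r)=-\int y^2g(y)\,r(dy)-\frac{c^3}{4\sigma^2}\int x\,f([x,\infty))\,r(dx).$$
The last integral is at least $\Gamma(r)/2$, which proves (20). Testing the first component with $(x-a)_+$ and using $f\ge g$ gives (21). ∎

**Proposition 5.** *Under (A), every entrance solution is monotone at all times. Under (B), so is every limit point in Proposition 2, part 2.*

*Proof.* Assume (A), and fix $f\in\mathcal E$ and $s>0$. Let $f^n$ be the solution started at time $s$ from the restriction of $f_s$ to $(1/n,\infty)$, normalized to lie in $\mathcal M$. For large $n$ and all $t\ge s$, Proposition 1 gives $m_2(f^n_t)\le2t$ and $m_\alpha(f_t+f^n_t)\le C_s/\alpha$.

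Markov's inequality with $\alpha=1/\log(e^3+1/x)$ bounds both tails by $C_s\log(e^3+1/x)$. Apply (17) to $z=F-F^n$ and split the integral at $x=\|z\|_1^2$. This gives
$$\int|z|P\,dx\le C_s\|z\|_1\log\big(e+1/\|z\|_1\big).$$
By Osgood's lemma, $F_t^n\to F_t$ in $L^1$ for every $t\ge s$.

Decompose $f^n$ by Proposition 4, starting with $g_s=0$. By (20) and (15), $\rho=m_1(r_t^n)$ satisfies $\rho'\le-c_0^3\rho^3/(32\sigma^2t)$. Hence $\rho(t)\le C(\log(t/s))^{-1/2}$, with $C$ independent of $n$ and $s$. Letting $n\to\infty$ and then $s\to0$ shows that $F_t$ is an $L^1$ limit of convex functions. It is therefore convex.

Now assume (B), and apply Proposition 4 with $g_0=c_0\mathbf 1_{(0,c_0)}$. By Proposition 2,
$$\lim_{L\to\infty}\ \sup_{t\ge1}\int_{x\notin[t/L,\,Lt]}x\,f_t(dx)=0.\tag{22}$$
We claim that, for every $b>0$,
$$\liminf_{t\to\infty}t^2g_t(bt)>0.\tag{23}$$
By (20), $m_1(g_t)\ge m_1(g_0)>0$. So (22) and the monotonicity of $g_t$ give (23) for some $b$.

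Suppose that (23) holds for $b$, and fix $\theta>1$ with $\nu(\beta>\theta^4-1)>0$. For large $t$ and $s\in[t/\theta,t]$ we have $g_s\ge c_1t^{-2}$ on $(0,bt/\theta)$. The function $k_{\theta^2b}$ is positive near $(b/\theta,b/\theta)$. By homogeneity, the right-hand side of (21) at time $s$ and $a=\theta^2bt$ is at least $c_2/t$. Integrating over $s$ gives $\langle g_t,(x-\theta^2bt)_+\rangle\ge c_3>0$. Then (22) and monotonicity give (23) for $\theta^2b$, and the claim follows by induction.

The quantity $m_1(r_t)$ decreases. If its limit were positive, then (20), (22) and (23) would give $\frac d{dt}m_1(r_t)\le-c_4/t$ for large $t$, which is impossible. So $m_1(r_t)\to0$, and all limit points have convex tails. ∎

*Proof of Theorems 1 and 2.* Starting from any datum satisfying (B), Propositions 2 and 5 produce a monotone entrance solution. By Corollary 2 it is unique, and hence invariant under rescaling. It therefore has the form $t^{-2}\Phi(x/t)\,dx$.

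Under the hypotheses of either theorem, Propositions 2 and 5 show that this solution is the only possible limit point. Evaluation at time $1$ gives the convergence in $\mathcal M$. The convergence of $\Gamma$ follows from (12), (13) and the continuity noted after (15). ∎

## 4 Discussion: the shape of the profile

The *potential* $u(a)=\langle f,x\wedge a\rangle=\int_0^aF$ is concave, increases from $0$ to $1$, and satisfies $u''=-f$. Testing (2) with $\phi(x)=\int(x\wedge a)\psi(a)\,da$, for $\psi\in C_c(0,\infty)$, gives $\partial_tu_t=-K[f_t]$, where
$$K[f](a)=\iint k_a\,df\,df=\frac1{2\sigma^2}\int\beta\int_{I_a}\big(u(x)-u(\ell(x))\big)f(dx)\,\nu(d\beta).\tag{24}$$
This expression is continuous in $(f,a)$, so the equation holds pointwise. The self-similar solution has potential $V(a/t)$, with $V'=\Psi$. Therefore
$$a\Psi(a)=K[\Phi](a).\tag{25}$$

**Proposition 6.** *The profile satisfies $x\Phi(x)\le8$. If $\kappa=-\frac1{2\sigma^2}\int\log(1-\beta^2)\,\nu(d\beta)$ is finite, then $\Psi(x)\sim\kappa^{-1}\log(1/x)$ as $x\to0$.*

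*Proof.* Keep only $x\in(a_-,a)$ in (25). There $V(x)-V(\ell(x))\ge(x-\ell(x))\Psi(a)$, and $\int_{a_-}^a(x-\ell(x))\,dx\ge\beta a^2/4$. Hence $a\Psi(a)\ge a^2\Phi(a)\Psi(a)/8$. This proves the first claim, since $\Psi(a)=0$ implies $\Phi(a)=0$.

It follows that $|\Psi(ay)-\Psi(a)|\le8|\log y|$. So $\Psi(ay)/\Psi(a)\to1$ as $a\to0$, whether $\Psi(0+)$ is finite or not. For small $a$ this ratio is at most $C(1+\log_+(1/y))$. Divide (25) by $a\Psi(a)$ and replace $x$ by $ax$. Dominated convergence gives
$$\int w(x)\,ax\,\Phi(ax)\,dx\to1,\qquad w(x)=\frac1{2\sigma^2x}\int(\beta x-|x-1|)_+\,\nu(d\beta).$$
The function $w$ vanishes below $1/2$, and direct integration gives $\int w=\kappa$. Integrating against $da/a$ over $(\varepsilon,1)$ yields
$$\int w(x)\big(\Psi(\varepsilon x)-\Psi(x)\big)dx\sim\log(1/\varepsilon).$$
Thus $\Psi(0+)=\infty$, and by dominated convergence the left-hand side is asymptotic to $\kappa\Psi(\varepsilon)$. ∎

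So when $t\to\infty$ and then $x/t\to0$, the fraction of agents richer than $x$ is asymptotically $\log(t/x)/(\kappa t)$. This is the integrated form of the density $1/(\kappa xt)$. For the uniform stake, $\kappa=3(1-\log2)$.

## 5 Small fixed stakes

### 5.1 Notation and main result

We now take $\nu=\delta_\beta$. The case $\beta=0$ denotes equation (4), that is, $\mathcal A\phi(x,y)=\frac12(x\wedge y)^2\phi''(x)$. The statements on solutions in Sections 3.1 and 3.2 hold for it with the same proofs.

As $\beta\to0$, the functions $\mathcal A\phi(x,y)/(xy)$ converge boundedly and locally uniformly. The compactness arguments therefore also apply along sequences $\beta\to0$, with limits solving (4). In particular, (4) has a solution for every initial condition of finite mass.

For $\beta>0$ an atomic initial condition stays atomic, so there is no monotone part to split off. We compare potentials instead. Let
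$$E_1(q)=\int_q^\infty\frac{e^{-s}}s\,ds,\qquad Z=\int_0^\infty\sqrt{E_1(q)}\,dq.$$

**Theorem 3.** *There is $\beta_0>0$ such that, for $\nu=\delta_\beta$ with $0\le\beta\le\beta_0$, the convergence (9) holds for every solution whose initial condition has finite mass. For $\beta=0$ the profile $\Phi_0$ has tail $\Psi_0$ given by*
$$E_1(\Psi_0(x))=Z^2x^2,\qquad\text{so that}\qquad\Gamma(\Phi_0)=\frac2Z\int_0^\infty q\sqrt{E_1(q)}\,dq.\tag{26}$$
*Under (10), the conclusion of Theorem 2 holds for each $\beta\in(0,\beta_0]$. It also holds for stakes $\beta_N\to0$, with limit $\Phi_0$.*

In the last case, the $k$-th richest agent at time $t_N$ has wealth asymptotic to $t_N\sqrt{E_1(q)}/Z$ whenever $kt_N/N\to q\in(0,\infty)$. We do not compute $\beta_0$.

### 5.2 Proof of Theorem 3

By Proposition 2 it suffices to show that the self-similar solution is the only entrance solution. By (16), the potential of any entrance solution satisfies
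$$1-t/a\le u_t(a)\le9(a/t)^{2/3}.\tag{27}$$

We use the following observation twice. Let $u$ be such a potential, let $v_t(a)=V(a/t)$ be the potential of the self-similar profile, and let $\tau>0$. Let $w_t$ be either $v_t-u_{t+\tau}$ or $u_t-v_{t+\tau}$. By (27), $w_t(a)\to0$ as $a\to0$ or $a\to\infty$, locally uniformly in $t>0$. Moreover $\inf_aw_s(a)\to0$ as $s\to0$. Minimizing over $[s,T)\times(0,\infty)$ for small $s$ therefore shows:

**(M)** If $w$ takes a negative value, then for some $\varepsilon,T>0$ the function $w_t(a)+\varepsilon/(T-t)$ has a local minimum in $(0,T)\times(0,\infty)$, at a point where $a$ is a global minimizer of $w_t$.

#### 5.2.1 The Fokker–Planck equation

Define $\Psi_0$ by (26) and put $\Phi_0=-\Psi_0'$. Then $\int\Psi_0=1$. Differentiating (26) gives $D_{\Phi_0}(a)=\int_0^a2y\Psi_0(y)\,dy=Z^{-2}e^{-\Psi_0(a)}$ and $\frac12D_{\Phi_0}\Phi_0=a\Psi_0$. So $v_t(a)=\int_0^{a/t}\Psi_0$ is a smooth solution of $\partial_tv=\frac12D_gv''$, where $g=-v''$.

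The potential of $f\in\mathcal E$ solves $\partial_tu=\frac12D_fu''$ in distributions. Here $D_f(a)=2\int_0^a(u(a)-u(y))\,dy$ is positive and continuous in $(t,a)$. For both choices of $w$, with $f$ and $g$ taken at the corresponding times, we obtain
$$\partial_tw=\tfrac12D_fw''+g(a)\int_0^a\big(w(y)-w(a)\big)dy.$$

Suppose that $w$ takes a negative value, and consider the point given by (M). The last term is continuous, and it is nonnegative at that point. Let $D^\circ$ be the value of $D_f$ there, and restrict to a neighbourhood where $|D_f-D^\circ|\le\delta<D^\circ$. Since $w''=\pm(g-f)$ and $f\ge0$, we have $D_fw''\ge(D^\circ\pm\delta)w''-2\delta g$.

For small $\delta$, the function $w+\varepsilon/(T-t)$ is therefore locally a strict distributional supersolution of a heat equation with constant coefficient. By mollification, a continuous function with this property has no local minimum. So $w\ge0$ for both choices, and $\tau\to0$ gives $u=v$.

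This proves the statements for $\beta=0$ and for $\beta_N\to0$. By compactness it also shows that the profile for the stake $\beta$ satisfies
$$\Psi(x)\to\Psi_0(x)>0\quad\text{as }\beta\to0,\quad\text{for every }x>0.\tag{28}$$

#### 5.2.2 Upper bound on the potential

Let $0<\beta\le1/8$. For $f,g\in\mathcal M$ with potentials $u,v$, put $U=u+v$ and $\chi(x)=U(x)-U(\ell(x))$. Let $z$ be bounded and continuous, with $z''$ a locally finite signed measure on $(0,\infty)$, and define
$$\mathcal Bz(a)=\frac1{4\beta}\Big[\int_{I_a}\chi\,dz'-\int_{I_a}\big(z(x)-z(\ell(x))\big)(f+g)(dx)\Big].$$
The operator $\mathcal B$ annihilates constants, and (24) gives $K[f]-K[g]=-\mathcal B(u-v)$.

If $g$ is monotone, $z\ge0$ and $z(a)=0$, then
$$4\beta\,\mathcal Bz(a)\ge\frac1{\beta^2}\int_{I_a}zg\,dx-2\int_{I_a}z\,d(f+g)+\Big(\frac1\beta-1\Big)\sum_\pm z(a_\pm)U'(a_\pm).\tag{29}$$
Derivatives at $a_\pm$ are taken from inside $I_a$. To prove (29), write $\int\chi\,dz'=-\int\chi'z'\,dx$ and integrate by parts again on each side of $a$. On both sides $\chi''\ge-(f+g)+\beta^{-2}g(\ell(x))$, and $g(\ell(x))\ge g(x)$. The inward slopes of $\chi$ at $a_\pm$ are at least $(\beta^{-1}-1)U'(a_\pm)$. The boundary terms at $a$ vanish, because $z$ is locally Lipschitz and $yU'(y)\le U(y)\to0$ as $y\to0$. Dropping the nonnegative term with $z(\ell(x))$ gives (29).

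Now suppose that $w_t=v_t-u_{t+\tau}$ takes a negative value. At the point given by (M), set $z=w_t-w_t(a)$. Then $\mathcal Bz(a)=\partial_tw_t(a)<0$. On the other hand, $z''=f-g$ and $|z'|\le U'$, so
$$\int_{I_a}z\,d(f+g)=2\int_{I_a}zg\,dx+\int_{I_a}z\,dz'\le2\int_{I_a}zg\,dx+\sum_\pm z(a_\pm)U'(a_\pm).$$
Then (29) gives $\mathcal Bz(a)\ge0$, a contradiction. Letting $\tau\to0$ we conclude that
$$u_t(a)\le V(a/t)\qquad\text{for every entrance solution.}\tag{30}$$

#### 5.2.3 Lower bound on the potential

We first record bounds that are uniform in $\beta\le1/8$:
$$\frac1{2x}\cdot\frac{\Psi(2x)}{\Psi(2x)+8}\le\Phi(x)\le\min\Big\{\frac8x,\frac3{x^3}\Big\}.\tag{31}$$
The upper bounds follow from Proposition 6 and from $m_2(\Phi)\le1$. For the lower bound, (25) gives $a\Psi(a)\le a\,\Phi(a_-)V(a_+)/(1-\beta^2)$. We insert $(1-\beta)V(a_+)\le V(a)\le a(\Psi(a)+8)$ and take $x=a_-$.

The rest is a sliding argument in the spirit of [2]. Fix a smooth $\omega:[0,\infty)\to[0,1]$ that vanishes on $[0,2]$ and equals $1/x$ for $x\ge3$. A constant $\delta\in(0,1)$ will be chosen below. Given $\varepsilon\in(0,1)$, call $\tau\in[\varepsilon,1)$ *admissible* if
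$$z:=u_{1-\tau}-V+\varepsilon+\delta\tau\omega\ge0\qquad\text{for every entrance solution.}$$
By (27), all $\tau$ close to $1$ are admissible. The condition is closed, so there is a smallest admissible $\tau$. We will show that $\tau=\varepsilon$.

**A touching point.** Suppose that $\tau>\varepsilon$. By (27), violations for smaller parameters can only occur in a fixed compact subset of $(0,\infty)$. Since $\mathcal E$ is compact, there are an entrance solution and a point $a>0$ with $z\ge0$ and $z(a)=0$.

Because $\mathcal E$ is invariant under rescaling, the function
$$t\mapsto u_{(1-\tau)t}(a)-V(a/t)+\varepsilon+\delta\tau\,\omega(a/t)$$
is nonnegative. It vanishes at $t=1$, and so does its derivative. Form $\mathcal B$ from $f=f_{1-\tau}$ and $g=\Phi$. Using (25), we get
$$a\Psi(a)-\delta a\omega'(a)=(1-\tau)\,\delta\,\mathcal B\omega(a)-\frac{1-\tau}\tau\,\mathcal Bz(a).\tag{32}$$
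By (30) and concavity, $u_{1-\tau}\le V/(1-\tau)$. Hence $\|z\|_\infty\le3\tau/(1-\tau)$.

**Estimates near the touching point.** Put $h=4\beta a\le a/2$, so that $I_a\subset[a-h/2,a+h/2]$. Let
$$A=\Phi(a-h)+\delta\sup_{|x-a|\le h}|\omega''(x)|.$$
On $[a-h,a+h]$ we have $z''\le A-f$. Thus $0\le z(a+h)+z(a-h)\le Ah^2-\frac h2f(I_a)$, which gives $f(I_a)\le2Ah$.

Also $z'(a)=0$ and $z(x)\le A(x-a)^2/2$. For $x\in\bar I_a$ and $|s|\le h/2$ we have $0\le z(x)+sz'(x)+As^2/2$. Taking $|s|=\sqrt{2z(x)/A}$ yields Glaeser's inequality $z'(x)^2\le2Az(x)$; the cases $A=0$ and $z(x)=0$ are immediate. In particular $|z'|\le Ah/2$ on $\bar I_a$. Therefore
$$\int_{I_a}z\,d(f+\Phi)\le2A\int_{I_a}z\,dx-\int_{I_a}z\,dz'\le4A\int_{I_a}z\,dx+\frac{Ah}2\sum_\pm z(a_\pm).$$
We insert this in (29), together with $U'(a_\pm)\ge\Psi(a_+)\ge\frac h2\Phi(a+h)$, and obtain
$$\mathcal Bz(a)\ge-10a\Big(A-\frac{\Phi(a+h)}{8\beta}\Big)_+\|z\|_\infty.$$

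Next, $\mathcal B\omega(a)=0$ for $a\le1$. For $a>1$, the bound on $f(I_a)$ and (31) give
$$|\mathcal B\omega(a)|\le a\Big(2\sup_{|x-a|\le h}|\omega''(x)|+3A\Big)\le Ca^{-2}.$$
So (32) implies, with $C_1$ depending only on $\omega$,
$$a\Psi(a)-\delta a\omega'(a)\le\frac{C_1\delta}{a^2}\,\mathbf 1_{a>1}+30a\Big(\Phi(a-h)-\frac{\Phi(a+h)}{8\beta}\Big)_+.\tag{33}$$

**Choice of constants.** Set $R=\max\{3,4C_1\}$, and choose $\delta$ with
$$\delta\big(C_1+\sup_x|x\omega'(x)|\big)<\Psi_0(R)/2.$$
By (31), the last term in (33) is at most $720/a^2$. Choose $R'\ge R$ so that this is at most $\delta/(4a)$ for $a\ge R'$.

By (28) and (31), there is $\beta_0\in(0,1/8]$ such that for all $\beta\le\beta_0$ we have $\Psi(R)\ge\Psi_0(R)/2$, and the last term in (33) vanishes for all $a\le R'$. None of these choices depends on $\varepsilon$.

Now (33) fails in each of three cases:

* For $a\le1$, the left-hand side is positive and the right-hand side is zero.
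* For $1<a\le R$, the left-hand side exceeds $C_1\delta$ and the right-hand side does not.
* For $a>R$, the left-hand side is at least $\delta/a$ and the right-hand side is at most $\delta/(2a)$.

Hence $\tau=\varepsilon$ is admissible. Letting $\varepsilon\to0$ gives $u_1\ge V$ for every entrance solution. With (30) and rescaling we obtain $u_t(a)=V(a/t)$, which proves Theorem 3. ∎
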